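\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\BB{{\mathcal{B}}}
\newcommand\Div{\operatorname{div}}
\newcommand\curl{\operatorname{curl}}
\newcommand\cj[1]{\ensuremath{(\mathsf{#1})}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Velocity localisation for Navier-Stokes]{Velocity localisation and the formulations of the Navier-Stokes global regularity problem}
\author{Claude}
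\date{Autonomous unpublished manuscript}
\subjclass{35Q30, 76D05}

\begin{abstract}
We give a short proof of all six parts of Tao's theorem relating the periodic, Schwartz, $H^1$ and finite energy formulations of the Navier-Stokes global regularity problem and their quantitative versions. The main tool is a pointwise localisation estimate for the velocity, which we read off from the Duhamel formula and Hardy's inequality on a ball that shrinks at the rate at which energy is dissipated. This one estimate replaces the total speed bound, the local enstrophy inequality and the profile decomposition of the original proof. No $\eps$-regularity theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Tao \cite[Theorem 1.20]{tao} which compares the different ways of posing the global regularity problem for the three-dimensional Navier-Stokes system
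\begin{equation}\label{ns}
\partial_t u + (u\cdot\nabla) u = \Delta u - \nabla p + f, \qquad \Div u = 0, \qquad u(0)=u_0,
\end{equation}
among them the formulations in \cite{feff}. To state it we need some terminology, which agrees in substance with that of \cite{tao}.

\begin{definition}[Data]
A \emph{set of data} $(u_0,f,T)$ consists of a time $0<T<\infty$, a divergence-free field $u_0$ on $\R^3$, and a field $f$ on $[0,T]\times\R^3$. It is called
\begin{itemize}
\item \emph{homogeneous} if $f=0$, and \emph{smooth} if $u_0$ and $f$ are smooth;
\item \emph{finite energy} if $u_0\in L^2_x$ and $f\in L^1_tL^2_x$;
\item $H^1$ if its \emph{size} $\|u_0\|_{H^1_x}+\|f\|_{L^\infty_tH^1_x}$ is finite;
\item \emph{spatially smooth} if each $\nabla_x^k u_0$ and $\nabla_x^k f$ is bounded on bounded sets;
\item \emph{spatially Schwartz} if each $(1+|x|)^j\nabla_x^k u_0$ and $(1+|x|)^j\nabla_x^k f$ is bounded, and \emph{Schwartz} if it is smooth and the same also holds for all time derivatives of $f$;
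\item \emph{periodic} if $u_0$ and $f$ are $L\Z^3$-periodic in $x$ for some $L>0$. Norms are then taken on the torus $\R^3/L\Z^3$.
\end{itemize}
\end{definition}

\begin{definition}[Solutions]
A classical solution $(u,p)$ of \eqref{ns} is \emph{smooth} if it is smooth on $[0,T]\times\R^3$. It is \emph{almost smooth} if it is smooth for $t>0$ and each of $\nabla_x^k u$, $\partial_t\nabla_x^k u$, $\nabla_x^k p$ is continuous on $[0,T]\times\R^3$. It has \emph{finite energy} if the data does and $u\in L^\infty_tL^2_x$. It is $H^1$ if the data is $H^1$ and $u\in L^\infty_tH^1_x\cap L^2_tH^2_x$. It is \emph{periodic} if the data and $u$ (but not necessarily $p$) are periodic with the same period. The pressure is \emph{normalised} if
\begin{equation}\label{pressure}
p = \Pi(u\otimes u)+\Delta^{-1}\Div f, \qquad \Pi F := -\Delta^{-1}\partial_i\partial_j F_{ij}.
\end{equation}
A \emph{mild solution} with $H^1$ data, on $\R^3$ or on a torus, is a field $u\in L^\infty_tH^1_x\cap L^2_tH^2_x$, equipped with the pressure \eqref{pressure}, such that
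\begin{equation}\label{duhamel}
u = U+\BB(u,u).
\end{equation}
Here, with $\PP$ the Leray projection, the \emph{linear part} $U$ and the form $\BB$ are
\begin{align*}
U(t) &:= e^{t\Delta}u_0+\int_0^t e^{(t-s)\Delta}\PP f(s)\,ds,\\
\BB(v,w)(t) &:= -\int_0^t e^{(t-s)\Delta}\PP\Div(v\otimes w)(s)\,ds.
\end{align*}
\end{definition}

The statements to be compared fall into three groups. In brackets we give their numbers in \cite{tao}.

\begin{conjecture}[Periodic formulations]\
\begin{itemize}
\item[\cj{P}] All periodic $H^1$ data have a periodic mild solution. \textup{[1.9]}
\item[\cj{PQ}] Smooth periodic solutions with normalised pressure, period $L$, $T<T_0$ and data of size at most $A$ obey a bound $\|u\|_{L^\infty_tH^1_x}\le F(A,L,T_0)$. \textup{[1.10]}
\item[\cj{PN}] All smooth periodic data have a smooth periodic solution with normalised pressure. \textup{[1.8]}
\item[\cj{PS}] All smooth periodic data have a smooth periodic solution. \textup{[1.6]}
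\item[\cj{PS_0}] The same, for homogeneous data. \textup{[1.4]}
\end{itemize}
\end{conjecture}

\begin{conjecture}[Formulations on $\R^3$ with forcing]\
\begin{itemize}
\item[\cj{H}] All spatially smooth $H^1$ data have a mild solution. \textup{[1.19]}
\item[\cj{S'}] All spatially Schwartz data have a mild solution. \textup{[1.18]}
\item[\cj{S}] All Schwartz data have a smooth finite energy solution. \textup{[1.5]}
\end{itemize}
\end{conjecture}

\begin{conjecture}[Formulations on $\R^3$ with $f=0$]\
\begin{itemize}
\item[\cj{S_0}] All Schwartz data have a smooth finite energy solution. \textup{[1.3]}
\item[\cj{A_1}] All smooth $H^1$ data have an almost smooth finite energy solution. \textup{[1.13]}
\item[\cj{A_0}] All smooth finite energy data have an almost smooth finite energy solution. \textup{[1.14]}
\item[\cj{M}] All $H^1$ data have a mild solution. \textup{[1.15]}
\item[\cj{Q}] Smooth $H^1$ solutions with $\|u_0\|_{H^1_x}\le A$ and $T<T_0$ obey a bound $\|u\|_{L^\infty_tH^1_x}\le F(A,T_0)$. \textup{[1.16]}
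\item[\cj{Q_\infty}] The same, with $F$ independent of $T_0$. \textup{[1.17]}
\end{itemize}
\end{conjecture}

\begin{theorem}[Implications; Tao]\label{main}\
\begin{itemize}
\item[(i)] \cj{P} is equivalent to \cj{PQ}.
\item[(ii)] \cj{P} implies \cj{PN}, and hence \cj{PS} and \cj{PS_0}.
\item[(iii)] \cj{P} implies \cj{H}, and \cj{H} is equivalent to \cj{S'}.
\item[(iv)] \cj{H} implies \cj{A_1} and \cj{S}, and hence \cj{S_0}.
\item[(v)] \cj{A_1} is equivalent to \cj{A_0}.
\item[(vi)] \cj{A_1}, \cj{M}, \cj{Q} and \cj{Q_\infty} are equivalent.
\end{itemize}
\end{theorem}

The difficulty lies in (iii), (v) and (vi), where one must show that a solution on $\R^3$ is not spoiled by what happens far away. In \cite{tao} this rests on a local enstrophy inequality \cite[Theorem 10.1]{tao}. Its proof needs an $L^1_tL^\infty_x$ bound on $u$, obtained by Littlewood-Paley theory, together with a pigeonholed radius and a Whitney decomposition with chains of Poincar\'e inequalities. Part (vi) also uses a profile decomposition, following \cite{gallagher}.

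Another source of localisation, pointed out in remarks in \cite{tao}, is the partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{ckn}. From it have grown the stability theory for singularities of Rusin and \v{S}ver\'ak \cite{rusin}, and the local-in-space smoothing theorems of Jia and \v{S}ver\'ak \cite{jia}, Barker and Prange \cite{bp}, and Kang, Miura and Tsai \cite{kmt}; see the survey \cite{survey}. These results apply to weak solutions, and they rest on $\eps$-regularity theorems.

We use instead Theorem \ref{loc} below. It says that if $E$ bounds the energy and the total dissipation, and $m^3ET$ is small, then
$$ |U|\le m \hbox{ within distance } m^{-1}+O(E) \hbox{ of } x_0 \quad\Longrightarrow\quad |u(\cdot,x_0)|\le 2m. $$
The proof takes less than a page and involves neither the vorticity nor the pressure. With $m$ small, it confines blowup to a ball, which gives (iii). With $T$ small, it shows that solutions are stable under locally uniform convergence of the data, which gives (vi), and it controls smooth finite energy data near $t=0$, which gives (v). The qualitative consequences just listed are known from the works above; our contribution is the direct estimate and the resulting proof of Theorem \ref{main}. From outside the paper we quote only textbook inequalities and the pointwise bound on the Oseen kernel.

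Several ideas are borrowed. From \cite{tao} we take the use of a receding boundary (which there moves at a speed proportional to $\|u(t)\|_{L^\infty_x}$), the plan of proving (iii) by truncating in a regular annulus and treating the error as a force, the cutoff and commutator in Section \ref{pressure-sec}, and the reduction of \cj{Q_\infty} to \cj{Q}. The deduction of uniform bounds from compactness follows \cite{tao-quant}. Estimating the velocity pointwise through the Oseen kernel goes back to Oseen and Leray \cite{leray}, and weighting a supremum by the distance to the boundary is a classical device for interior estimates \cite{gt}. Truncation of a vector potential is also standard; see \cite{ccn} for a recent use.

\begin{remark}
Blowup with a smooth compactly supported force has recently been announced by OpenAI \cite{openai}. See \cite{lei-ren} for a simplified proof, and for a report of an announcement by Alp\"oge and Buckmaster in the unforced case. Counterexamples of this kind make implications between the conjectures vacuously true, but only by way of much harder constructions. We make no use of them. Each implication is proved directly, and may be read in the contrapositive as a transfer of blowup from one setting to another.
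\end{remark}

\section{Notation and basic estimates}

We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$, and $\|\cdot\|_q$ for the $L^q_x$ norm. Constants may depend on Sobolev indices and on the period $L$. For a compact interval $I$ and an integer $k\ge1$, let $X^k(I):=C^0_tH^k_x\cap L^2_tH^{k+1}_x$ over $I$. On $\R^3$ or a torus, the solution of $\partial_t v=\Delta v+g$, $v(0)=v_0$ obeys the energy estimate
\begin{equation}\label{linear}
\|v\|_{X^k([0,T])}\lesssim_T \|v_0\|_{H^k_x}+\|g\|_{L^2_tH^{k-1}_x},
\end{equation}
uniformly for $T\le1$. We also use the product estimate (see \cite[Lemma A.8]{tao-book}) and Agmon's inequality,
\begin{equation}\label{product}
\begin{split}
\|vw\|_{H^s_x}&\lesssim \|v\|_\infty\|w\|_{H^s_x}+\|v\|_{H^s_x}\|w\|_\infty \qquad (s\ge0),\\
\|v\|_\infty^2&\lesssim\|v\|_{H^1_x}\|v\|_{H^2_x},
\end{split}
\end{equation}
and Hardy's inequality
\begin{equation}\label{hardy}
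\int_{\R^3}\frac{|v(y)|^2}{|x-y|^2}\,dy\le4\|\nabla v\|_2^2.
\end{equation}

The operator $e^{t\Delta}\PP\Div$ is convolution with a kernel $K_t$ which obeys the Oseen bounds
\begin{equation}\label{oseen}
|\nabla^jK_t(z)|\lesssim_j(\sqrt t+|z|)^{-4-j}\qquad(j\ge0);
\end{equation}
see \cite[Proposition 11.1]{lr}. In particular $\|K_t\|_1\lesssim t^{-1/2}$, and the same kernel represents the operator on periodic functions. On $\R^3$, splitting the convolution at distance $\rho$ gives
\begin{equation}\label{split}
|\BB(v,w)(t,x)|\lesssim t^{1/2}\sup_{[0,t]\times B(x,\rho)}|v||w|+t\rho^{-4}\|v\|_{L^\infty_tL^2_x}\|w\|_{L^\infty_tL^2_x}.
\end{equation}

For a time interval $I$ and an open set $O\subset\R^3$, we call a field $g$ \emph{regular on $I\times O$} if $\nabla_x^kg\in L^\infty(I\times K)$ for every $k\ge0$ and every compact $K\subset O$.

\begin{lemma}[Pseudolocality]\label{pseudo}
Let $S$ be a Fourier multiplier on $\R^3$ whose symbol is smooth away from the origin and homogeneous of degree $0$ or $-1$, or let $S=e^{\tau\Delta}$. If $g$ lies in $L^\infty_tL^1_x$ or $L^\infty_tL^2_x$ and is regular on $I\times O$, then $Sg$ is regular on $I\times O$. The bounds depend only on the assumed bounds for $g$, and are uniform in $\tau\ge0$.
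\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(O)$ equal $1$ near $K$. The term $S(\chi g)$ is controlled because $S$ maps $H^k$ to $H^k$ or, in degree $-1$, to $W^{k,6}$. The term $S((1-\chi)g)$ is controlled on $K$ because each derivative of the kernel of $S$ lies in $L^2\cap L^\infty$ outside any ball about the origin, uniformly in $\tau$.
\end{proof}

\section{Local well-posedness theory in $H^1$}

The following facts are classical, going back to Leray \cite{leray} and Fujita and Kato \cite{fk}. We include the proofs in the form we need. A mild solution \emph{on $[0,T_*)$} is a field which is a mild solution on each $[0,T']$ with $T'<T_*$.

\begin{proposition}[Local theory]\label{lwp}
Consider $H^1$ data $(u_0,f,T)$ of size at most $A$, on $\R^3$ or a torus.
\begin{itemize}
\item[(i)] Mild solutions are unique and lie in $X^1$. One exists on $[0,\min(T,\tau)]$, with $X^1$ norm $O(A)$, where $\tau=\tau(A)>0$. Either it extends to $[0,T]$, or it \emph{blows up}: it extends to some $[0,T_*)$ with $T_*\le T$, and $\|u(t)\|_{H^1_x}\to\infty$ as $t\to T_*$.
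\end{itemize}
Now let $u$ be a mild solution on $[0,T]$, and let $k\geq 1$.
\begin{itemize}
\item[(ii)] If $u_0\in H^k_x$ and $f\in L^2_tH^{k-1}_x$, then $u\in X^k$. Its norm is bounded in terms of these two norms, $A$, $T$, and either one of $\|u\|_{L^\infty_tH^1_x}$ and $\|u\|_{L^\infty_tL^\infty_x}$.
\item[(iii)] If $f\in L^2_tH^{k-1}_x$ and $0<t_0<T$, then $\|u\|_{X^k([t_0,T])}$ is bounded in terms of this norm of $f$, $A$, $t_0$, $T$ and $\|u\|_{L^\infty_tH^1_x}$.
\item[(iv)] If $u_0\in H^j_x$ and $f\in C^\infty_tH^j_x$ for all $j$, then $(u,p)$ is smooth.
\item[(v)] We have $\|u\|_{L^\infty_tL^2_x}^2+\|\nabla u\|_{L^2_tL^2_x}^2\lesssim(\|u_0\|_2+\|f\|_{L^1_tL^2_x})^2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{linear} and \eqref{product}, on an interval $I$ of length at most $1$ we have
\begin{equation}\label{bilinear}
\begin{split}
\|\BB(v,w)\|_{X^k}&\lesssim\|v\|_{L^2_tL^\infty_x}\|w\|_{L^\infty_tH^k_x}+\|v\|_{L^\infty_tH^k_x}\|w\|_{L^2_tL^\infty_x},\\
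\|v\|_{L^2_tL^\infty_x}&\lesssim|I|^{1/4}\|v\|_{L^\infty_tH^1_x\cap L^2_tH^2_x}.
\end{split}
\end{equation}
Thus mild solutions lie in $X^1$, two of them with the same data agree on successive short intervals, and \eqref{duhamel} can be solved by contraction in $X^k$ for a time depending only on $\|u_0\|_{H^k_x}+\|f\|_{L^2_tH^{k-1}_x}$. Iterating the case $k=1$ gives (i).

By this local existence in $X^k$ and uniqueness, it suffices to prove the bound in (ii) assuming $u\in X^k$. Either of the two norms of $u$ listed there controls $\|u\|_{L^2_tL^\infty_x}$, the first by (i) and \eqref{bilinear}. So $[0,T]$ splits into a controlled number of intervals of length at most $1$ on which $\|u\|_{L^2_tL^\infty_x}$ is small. On each of them, \eqref{bilinear} lets us absorb $\BB(u,u)$ into the left side of \eqref{duhamel}, and (ii) follows.

An $X^j$ bound controls $\|u(t)\|_{H^{j+1}_x}$ at some time in any given subinterval, so (iii) follows from (ii) by induction. For (iv), use (ii) and differentiate $\partial_tu=\Delta u+\PP(f-\Div(u\otimes u))$ and \eqref{pressure} repeatedly in time. For (v), pair this equation, which holds in $L^2_tL^2_x$, with $u$.
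\end{proof}

Two consequences will be used throughout. First, by (ii) with $k=1$:
\begin{equation}\label{criterion}
\hbox{a solution which blows up at $T_*$ is unbounded on $[0,T_*)$.}
\end{equation}
Second, we may \emph{restart} a solution by moving the time origin to a small positive time. By (iii) we then have $u_0\in H^2_x$. By (ii), $u$ then lies in $X^2$, and so is bounded and continuous, on compact intervals of its lifespan. If $f=0$, then after restarting $u_0$ lies in every $H^k_x$ and $(u,p)$ is smooth.

Proposition \ref{lwp}(iv) shows at once that \cj{P} implies \cj{PN} and that \cj{H} implies \cj{S}. This proves Theorem \ref{main}(ii) and half of Theorem \ref{main}(iv).

\section{Pressure normalisation and uniqueness}\label{pressure-sec}

An almost smooth finite energy solution is not assumed to have normalised pressure or finite dissipation. In this section we identify it with the mild solution, as long as the latter exists.

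\begin{lemma}[Normalised pressure]\label{normal}
If $(v,q)$ is a homogeneous almost smooth finite energy solution, then $\nabla q=\nabla\Pi(v\otimes v)$ for almost every $t$. In particular, if $(v,q)$ is also $H^1$, then $v$ is a mild solution.
\end{lemma}

\begin{proof}
We have $v\otimes v\in L^\infty_tL^1_x\subset L^\infty_tH^{-2}_x$, and
$$ \nabla\bigl(q-\Pi(v\otimes v)\bigr)=-\partial_tv+\Delta v-\PP\Div(v\otimes v). $$
Integrate in time against a function in $C_c^\infty((0,T))$. The result is curl-free, by the left side. It is divergence-free and lies in $H^{-3}(\R^3)$, by the right side. Its Fourier transform is therefore a locally square-integrable function supported at the origin, and so vanishes.
\end{proof}

\begin{proposition}[Uniqueness]\label{unique}
Let $u$ be a mild solution and $v$ an almost smooth finite energy solution on $[0,T]\times\R^3$, with the same homogeneous data. Then $u=v$.
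\end{proposition}

\begin{proof}
We let constants depend on $\|u\|_{L^\infty_tH^1_x}$ and $\|v\|_{L^\infty_tL^2_x}$. Put $w:=v-u$ and $F:=v\otimes v-u\otimes u$. By Lemma \ref{normal},
$$ \partial_tw-\Delta w+(v\cdot\nabla)w+(w\cdot\nabla)u+\nabla\Pi F=0, $$
with every term locally square-integrable. For $R\ge1$, let $0\le\eta\le1$ be a smooth compactly supported cutoff, equal to $1$ on $B(0,R)$, with $|\nabla\eta|\lesssim1/R$. Set $Y:=\|\eta^2w\|_2^2$ and $Z:=\|\nabla(\eta^2w)\|_2$. Pairing the equation with $\eta^4w$ gives, for almost every $t$,
\begin{equation}\label{diff-energy}
\begin{split}
\tfrac12Y'+Z^2={}&\int|w|^2|\nabla(\eta^2)|^2-\int\eta^4\,w\cdot(w\cdot\nabla)u\\
&+4\int\eta^3\nabla\eta\cdot\bigl(\tfrac12|w|^2v+(\Pi F)w\bigr).
\end{split}
\end{equation}
The first term on the right is $O(R^{-2})$. Since $\|\eta^2w\|_6\lesssim Z$, the second is at most $\|\nabla u\|_2\|\eta^2w\|_4^2\lesssim Y^{1/4}Z^{3/2}$, and the third is
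$$ \lesssim R^{-1}Z\bigl(\|\eta|w||v|\|_{6/5}+\|\eta\,\Pi F\|_{6/5}\bigr). $$
Both $|w||v|$ and $|F|$ are $O(|u|^2+|w|^2)$, and by H\"older's inequality
$$ \|\eta(|u|^2+|w|^2)\|_{6/5}\le\|u\|_{12/5}^2+\|w\|_2^{3/2}\|\eta^2w\|_6^{1/2}\lesssim1+Z^{1/2}. $$
Write $\eta\,\Pi F=\Pi(\eta F)+[\eta,\Pi]F$. The singular integral $\Pi$ is bounded on $L^{6/5}$. The kernel of the commutator is dominated by $\min(|x-y|^{-2},|x-y|^{-3})$, which lies in $L^{6/5}$ as a function of $x-y$, so that $\|[\eta,\Pi]F\|_{6/5}\lesssim\|F\|_1\lesssim1$. Hence the third term in \eqref{diff-energy} is $O(R^{-1}(Z+Z^{3/2}))$.

Young's inequality now gives $Y'\le C(Y+R^{-2})$. As $Y(0)=0$, Gronwall's inequality yields $Y\lesssim_TR^{-2}$. Let $R\to\infty$.
\end{proof}

\section{Velocity localisation}

We come to the main estimate.

\begin{theorem}[Velocity localisation]\label{loc}
There is an absolute constant $C_0$ with the following property. Let $u$ be a mild solution on $[0,T]\times\R^3$ with $u_0\in H^2_x$ and linear part $U$. Let $E,m>0$ satisfy
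\begin{equation}\label{hyp}
\|u\|_{L^\infty_tL^2_x}^2+\|\nabla u\|_{L^2_tL^2_x}^2\le E,\qquad C_0m^3ET\le1.
\end{equation}
If $|U|\le m$ on $[0,T]\times B(x_0,m^{-1}+C_0E)$, then $|u(t,x_0)|\le2m$ for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
The statement respects the Navier-Stokes scaling: $E$ and $m^{-1}$ are lengths, and $T$ is the square of a length.
\end{remark}

Before the proof we explain informally why the ball should shrink. We try to propagate the scale-invariant bound $|u|\le2\eps/d$, where $d$ is the distance to the boundary. In the Duhamel formula, nearby points contribute $O(\eps^2/d)$, which is acceptable. By Hardy's inequality, the remaining points contribute $O(\int\|\nabla u\|_2^2\,d^{-2}\,ds)$. For a fixed ball this is one power of $d$ too singular. But if the boundary moves inwards at speed $\eps^{-2}\|\nabla u\|_2^2$, the integrand is exactly $\eps^2\partial_s(1/d)$, and this contribution is $O(\eps^2/d)$ too. Since the total dissipation is at most $E$, the boundary travels only a bounded distance.

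\begin{proof}
Let $0<\eps<1$ be a small absolute constant, and put $C_0:=\eps^{-5}$ and $\delta:=\eps/m$. Then \eqref{hyp} gives $ET\le\eps^2\delta^3$. Define
\begin{align*}
d(t,x)&:=\delta+\eps^{-2}\int_t^T\|\nabla u(s)\|_2^2\,ds-|x-x_0|,\\
r(t,x)&:=\max\bigl(0,\min(d(t,x),\delta)\bigr).
\end{align*}
The weight $r$ is continuous, non-increasing in $t$ and $1$-Lipschitz in $x$, and $r(t,x_0)=\delta$. It vanishes outside $B(x_0,m^{-1}+C_0E)$, so $r|U|\le\delta m=\eps$ everywhere. Since $u$ is continuous, so is
$$ N(t):=\sup_{[0,t]\times\R^3}r|u|, $$
and $N(0)\le\eps$. We claim that
\begin{equation}\label{bootstrap}
N(t)\le\eps+O(N(t)^2+\eps^2)
\end{equation}
with an absolute implied constant. For small $\eps$ this excludes the value $N(t)=2\eps$. Hence $N(T)<2\eps$, and $|u(t,x_0)|\le2\eps/\delta=2m$ as required.

To prove \eqref{bootstrap}, fix $(t,x)$ with $r(t,x)>0$, and write $r_s:=r(s,x)$, so that $r_s\ge r_t$ for $s\le t$. By \eqref{oseen},
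$$ |\BB(u,u)(t,x)|\lesssim\int_0^t\int_{\R^3}\frac{|u(s,y)|^2}{(\sqrt{t-s}+|x-y|)^4}\,dy\,ds. $$

In the region $|x-y|\le r_s/2$ we have $r(s,y)\ge r_s/2\ge(r_t+|x-y|)/4$, and so $|u(s,y)|\le4N(t)/(r_t+|x-y|)$. Integrating first in $s$, and using $\int_0^\infty(\sqrt\tau+a)^{-4}\,d\tau\lesssim a^{-2}$, we bound the contribution of this region by a multiple of
$$ N(t)^2\int_{\R^3}\frac{dz}{|z|^2(r_t+|z|)^2}=\frac{4\pi N(t)^2}{r_t}. $$

In the remaining region we use the energy bound if $r_s=\delta$, and Hardy's inequality \eqref{hardy} if $r_s=d(s,x)$. In both cases
$$ \int_{|x-y|>r_s/2}\frac{|u(s,y)|^2}{|x-y|^4}\,dy\lesssim\frac E{\delta^4}+\frac{\|\nabla u(s)\|_2^2}{d(s,x)^2}=\frac E{\delta^4}+\eps^2\,\partial_s\frac1{d(s,x)}. $$
The integral of the right side over $[0,t]$ is at most $ET\delta^{-4}+\eps^2/d(t,x)\le2\eps^2/r_t$.

By \eqref{duhamel}, we conclude that $r_t|u(t,x)|\le\eps+O(N(t)^2+\eps^2)$. As $N$ is non-decreasing, this gives \eqref{bootstrap}.
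\end{proof}

\section{Consequences of velocity localisation}

Taking $m$ small in Theorem \ref{loc} confines any blowup to a bounded region.

\begin{corollary}[Boundedness outside a ball]\label{far}
Let $(u_0,f,T_*)$ be $H^1$ data on $\R^3$ with $u_0\in H^2_x$, and let $u$ be a mild solution on $[0,T_*)$. Then $u$ is bounded on $[0,T_*)\times\{|x|>R\}$ for some $R$.
\end{corollary}

\begin{proof}
By Proposition \ref{lwp}(v), we may choose $E$ and then $m$ so that \eqref{hyp} holds for all $T<T_*$. By \eqref{linear}, $U\in C^0([0,T_*];H^2_x)$. Its values thus form a compact set of continuous functions vanishing at infinity, so $|U|\le m$ outside a fixed ball. Apply Theorem \ref{loc} at every sufficiently distant $x_0$.
\end{proof}

Taking $T$ small instead gives stability under local convergence. We state it alongside its elementary periodic counterpart.

\begin{proposition}[Stability]\label{stable}
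Let $u_n$ and $u$ be mild solutions on $[0,T]$, with initial velocities in $H^2_x$ and linear parts $U_n$ and $U$.
\begin{itemize}
\item[(i)] On a torus, if $U_n\to U$ uniformly, then $u_n\to u$ uniformly.
\item[(ii)] On $\R^3$ with no forcing, if $u_n(0)$ is bounded in $L^2_x$ and converges locally uniformly to $u(0)$, then $u_n\to u$ locally uniformly on $[0,T]\times\R^3$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m:=1+\|u\|_{L^\infty_tL^\infty_x}$. The difference $w_n:=u_n-u$ obeys
\begin{equation}\label{difference}
w_n=U_n-U+\BB(w_n,u_n)+\BB(u,w_n).
\end{equation}

In case (i), for as long as $|w_n|\le1$ we have
$$ \|w_n(t)\|_\infty\le\sup|U_n-U|+Cm\int_0^t(t-s)^{-1/2}\|w_n(s)\|_\infty\,ds. $$
Multiply by $e^{-\lambda t}$, where $\lambda$ is a large multiple of $m^2$, and take the supremum in time. This gives $|w_n|\le2e^{\lambda T}\sup|U_n-U|$. For large $n$ the right side is less than $1$, so by continuity the bound holds on all of $[0,T]$.

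In case (ii), let $E$ bound the energies of all the solutions, as in \eqref{hyp}. It suffices to treat the case in which $T$ is small depending only on $m$ and $E$, since the conclusion at the end of one time step supplies the hypothesis for the next. The heat kernel is $O(|z|^{-3})$ uniformly in time, so
$$ |(U_n-U)(t,x)|\le\sup_{B(x,\rho)}|w_n(0)|+O(E^{1/2}\rho^{-3/2}) $$
for every $\rho>0$. Hence $U_n\to U$ locally uniformly. Since $|U|\le m-1$, Theorem \ref{loc} shows that for each $R$ we have $|u_n|\le2m$ on $[0,T]\times B(0,R)$ once $n$ is large. Therefore
$$ D:=\sup_R\,\limsup_{n\to\infty}\,\sup_{[0,T]\times B(0,R)}|w_n| $$
is finite, and \eqref{difference} and \eqref{split} give $D\lesssim mT^{1/2}D+TE\rho^{-4}$ for every $\rho>0$. For small $T$ this forces $D=0$.
\end{proof}

Local bounds on the velocity lead to local bounds on its derivatives by a routine bootstrap. For later use we also treat the vector potential $\psi:=(-\Delta)^{-1}\curl u$, which satisfies $\curl\psi=u$.

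\begin{lemma}[Higher regularity]\label{higher}
Let $(u_0,f,T)$ be $H^1$ data on $\R^3$, let $u$ be a mild solution on $[0,T)$, and let $O\subset\R^3$ be open. Suppose that $f$ is regular on $[0,T)\times O$, and that $u$ is bounded on $[0,T)\times K$ for each compact $K\subset O$. Then $u$, $p$, $\partial_tu$, $\psi$ and $\partial_t\psi$ are regular on $[t_0,T)\times O$ for every $t_0>0$, and also for $t_0=0$ if $u_0$ is smooth in $O$. The bounds depend on the data and the solution only through $T$, the $L^\infty_tL^2_x$ norms of $u$ and $f$, and the assumed local bounds.
\end{lemma}

\begin{proof}
Suppose first that $u_0$ is smooth in $O$. Then $U$ is regular on $[0,T)\times O$ by Lemma \ref{pseudo}. We show by induction on $s=0,\frac12,1,\dots$ that $\chi u\in L^\infty_tH^s_x$ for all $\chi\in C_c^\infty(O)$. The case $s=0$ is clear. Given a compact $K\subset O$, take $\chi=1$ near $K$ and split
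$$ u\otimes u=\chi u\otimes\chi u+(1-\chi^2)\,u\otimes u. $$
The second term lies in $L^\infty_tL^1_x$ and vanishes near $K$. By \eqref{oseen}, its contribution to $\BB(u,u)$ has bounded spatial derivatives of all orders near $K$. The first term lies in $L^\infty_tH^s_x$ by \eqref{product}, because $\chi u$ is bounded. By Plancherel's theorem, $e^{t\Delta}\PP\Div$ maps $H^s$ to $H^{s+1/2}$ with norm $O(1+t^{-3/4})$, so the contribution of this term lies in $L^\infty_tH^{s+1/2}_x$. This closes the induction, and $u$ is regular.

For general $u_0$, the inductive claim is that $\chi u\in L^\infty([t',T);H^s_x)$ for every $t'>0$. The step is the same, using the Duhamel formula from time $t'$, since $e^{(t-t')\Delta}u(t')$ has bounded derivatives of all orders for $t\ge2t'$.

The remaining fields are regular by Lemma \ref{pseudo}, together with \eqref{pressure}, \eqref{ns} and the identity $\partial_t\psi=\Delta\psi+(-\Delta)^{-1}\curl(f-\Div(u\otimes u))$.
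\end{proof}

\section{Compactness}

With Proposition \ref{stable} in hand, a single argument turns existence into uniform bounds, both on the torus and on $\R^3$.

\begin{proposition}[Uniform bounds]\label{uniform}
Consider either the class of periodic $H^1$ data of period $L$, or the class of homogeneous $H^1$ data on $\R^3$. Suppose that all data in the class have a mild solution. Then, for any $A$ and $T_0$, the mild solutions with $T\le T_0$ and data of size at most $A$ are uniformly bounded in $L^\infty_tH^1_x$.
\end{proposition}

\begin{proof}
Suppose that $u_n$ is a sequence of such solutions with $\|u_n\|_{L^\infty_tH^1_x}\to\infty$. Extending the forces $f_n$ by zero and using the hypothesis, we may assume that all the $u_n$ are defined on $[0,T_0]$. By Proposition \ref{lwp}(i) and (iii), there is $0<\tau<T_0$ such that $u_n$ is bounded in $L^\infty([0,\tau];H^1_x)$ and $u_n(\tau)$ is bounded in $H^2_x$. Restarting at time $\tau$, we may thus assume that $u_n(0)$ is bounded in $H^2_x$. By Proposition \ref{lwp}(ii), $\sup|u_n|\to\infty$. After translating each solution in space, we have
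\begin{equation}\label{origin}
\sup_t|u_n(t,0)|\to\infty.
\end{equation}

Along a subsequence, $u_n(0)$ converges weakly in $H^2_x$, and hence locally uniformly, to some $u_0$, and $f_n$ converges weak-$*$ in $L^\infty_tH^1_x$ to some $f$. Let $u$ be the mild solution with data $(u_0,f)$; it is bounded. In the periodic case, $U_n$ is bounded in $L^\infty_tH^2_x$ by \eqref{linear}, and so $\partial_tU_n$ is bounded in $L^\infty_tL^2_x$. By the Arzel\`a-Ascoli theorem, $U_n$ then converges uniformly to its weak limit $U$. In either case, Proposition \ref{stable} shows that $u_n\to u$ locally uniformly, which contradicts \eqref{origin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Smooth periodic solutions with normalised pressure are mild, so \cj{P} implies \cj{PQ} by Proposition \ref{uniform}.

Conversely, assume \cj{PQ}, and suppose that a periodic mild solution $u$ blows up at $T_*$. Restart it so that $u_0\in H^2_x$. By mollification, choose smooth periodic data on $[0,T_*]$, of bounded size, converging to $(u_0,f)$ in $H^2_x\times L^2_tH^1_x$. The corresponding solutions $u_n$ are smooth for as long as they exist. So by \cj{PQ} they exist on $[0,T_*]$ and are bounded in $L^\infty_tH^1_x$. By Proposition \ref{lwp}(ii) they are bounded in $X^2$, and hence $|u_n|\le M$ for some $M$ independent of $n$. By \eqref{linear}, $U_n\to U$ uniformly. Applying Proposition \ref{stable}(i) on each $[0,T']$ with $T'<T_*$, we find that $|u|\le M$ on $[0,T_*)$, contrary to \eqref{criterion}.
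\end{proof}

\section{Smooth $H^1$ solutions}

We now truncate a hypothetical blowup solution to a compactly supported one.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Since \cj{S'} is a special case of \cj{H}, it suffices to show that if \cj{H} fails, then so do \cj{S'} and \cj{P}. Let $u$ be a mild solution with spatially smooth $H^1$ data which blows up at $T_*$. Restart it so that $u_0\in H^2_x$. Then $u$ is bounded for a short time, so by Lemma \ref{higher} with $O=\R^3$ and a second restart, we may assume that $u_0$ is also smooth.

By Corollary \ref{far}, $u$ is bounded on $[0,T_*)\times O$ for some $O=\{|x|>R\}$. By Lemma \ref{higher}, the fields $u,p,\partial_tu,\psi,\partial_t\psi$ are regular there. Choose $\chi\in C_c^\infty(B(0,R+2))$ equal to $1$ on $B(0,R+1)$, and set
\begin{align*}
\tilde u&:=\curl(\chi\psi)=\chi u+\nabla\chi\times\psi,\\
\tilde f&:=\partial_t\tilde u+(\tilde u\cdot\nabla)\tilde u-\Delta\tilde u+\nabla(\chi p).
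\end{align*}
These fields equal $u$ and $f$ on $B(0,R+1)$, are regular on $[0,T_*)\times O$, and are supported in $B(0,R+2)$. Hence $\tilde u(0)\in C_c^\infty$ and every spatial derivative of $\tilde f$ is bounded. After defining $\tilde f$ to be zero on a null set of times which includes $T_*$, we obtain spatially Schwartz data $(\tilde u(0),\tilde f,T_*)$.

The field $\tilde u$ is divergence-free and lies in $L^\infty_tH^1_x\cap L^2_tH^2_x$ on compact subintervals of $[0,T_*)$. Applying $\PP$ to the definition of $\tilde f$, we see that $\tilde u$ is a mild solution on $[0,T_*)$ with this data. The same is true of its periodisation with any period $L>2(R+2)$. By \eqref{criterion}, $u$ is unbounded on $[0,T_*)\times B(0,R+1)$, so $\tilde u$ is unbounded. But a mild solution on $[0,T_*]$ with this data would be bounded, and by uniqueness it would agree with $\tilde u$. So there is no such solution, either on $\R^3$ or on the torus.
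\end{proof}

\section{Smooth finite energy solutions}

Throughout this section $f=0$.

\begin{theorem}\label{energy-thm}
The statements \cj{A_0}, \cj{A_1} and \cj{M} are equivalent.
\end{theorem}

This contains Theorem \ref{main}(v). Since \cj{H} implies \cj{M} by restarting, it also completes the proof of Theorem \ref{main}(iv).

\begin{proof}
Clearly \cj{A_0} implies \cj{A_1}. Assume \cj{A_1}, and suppose that a mild solution $u$ blows up at $T_*$. Restart it so that $u_0$ is smooth and lies in $H^2_x$. Let $v$ be an almost smooth finite energy solution with data $(u_0,0,T_*)$. By Proposition \ref{unique}, $u=v$ on $[0,T_*)$. As $v$ is continuous up to time $T_*$, it follows that $u$ is bounded on $[0,T_*)\times B(0,R)$ for every $R$. Together with Corollary \ref{far}, this contradicts \eqref{criterion}. Thus \cj{M} holds.

Now assume \cj{M}, and let $(u_0,0,T)$ be smooth finite energy data. Let $(u_n,p_n)$ be the mild solution with initial velocity $e^{\Delta/n}u_0$. These solutions are smooth, and their energies have a common bound $E$.

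We first bound them at positive times. Given $0<t_0<T$, the dissipation bound provides times $t_n\in(0,t_0/2)$ at which $\|u_n(t_n)\|_{H^1_x}$ is bounded uniformly in $n$. By Proposition \ref{uniform} and Proposition \ref{lwp}(iii),
\begin{equation}\label{positive}
\sup_n\|u_n\|_{X^k([t_0,T])}<\infty\qquad\hbox{for all }k\ge1\hbox{ and }0<t_0<T.
\end{equation}

Next we bound them near time zero. By Lemma \ref{pseudo}, the linear parts $U_n(t)=e^{(t+1/n)\Delta}u_0$ are regular on $[0,T]\times\R^3$, uniformly in $n$. Given $R$, choose $m\ge1$ with $|U_n|\le m$ on $[0,T]\times B(0,R+1+C_0E)$ for all $n$. Theorem \ref{loc} gives $|u_n|\le2m$ on $B(0,R)$ up to time $\min(T,(C_0m^3E)^{-1})$. Combining this with \eqref{positive}, we see that the $u_n$ are uniformly bounded on compact subsets of $[0,T]\times\R^3$. By Lemma \ref{higher}, so are $\nabla^ku_n$ and $\partial_t\nabla^ku_n$ for every $k$.

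By the Arzel\`a-Ascoli theorem, a subsequence of the $u_n$ converges locally uniformly on $[0,T]\times\R^3$, with all spatial derivatives, to some $u\in L^\infty_tL^2_x$ with $u(0)=u_0$. The pressures $p_n$ converge in the same sense to $p:=\Pi(u\otimes u)$. Indeed, let $\chi\in C_c^\infty$ equal $1$ on $B(0,\rho)$, with $0\le\chi\le1$. Then $\Pi(\chi u_n\otimes u_n)\to\Pi(\chi u\otimes u)$ in every $C^0_tH^k_x$, while on a fixed ball the remainders and each of their spatial derivatives are $O(E\rho^{-3})$ for large $\rho$.

By \eqref{ns}, each $\partial_t\nabla^ku_n$ also converges locally uniformly. Thus $(u,p)$ is a classical solution with $\nabla^ku$, $\partial_t\nabla^ku$ and $\nabla^kp$ continuous on $[0,T]\times\R^3$. Finally, \eqref{positive} shows that on each $[t_0,T]$ it is a mild solution with initial velocity in every $H^k_x$. By Proposition \ref{lwp}(iv) it is smooth for $t>0$. This proves \cj{A_0}.
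\end{proof}

\section{Quantitative $H^1$ bounds}

\begin{proof}[Proof of Theorem \ref{main}(vi)]
In view of Theorem \ref{energy-thm}, only \cj{M}, \cj{Q} and \cj{Q_\infty} remain to be compared. Trivially \cj{Q_\infty} implies \cj{Q}. After restarting, a homogeneous mild solution is a smooth $H^1$ solution on every compact interval of its lifespan, so \cj{Q} rules out blowup and implies \cj{M}.

Assume \cj{M}, and let $u$ be a homogeneous smooth $H^1$ solution with $\|u_0\|_{H^1_x}\le A$. By Lemma \ref{normal} it is mild. Proposition \ref{uniform} therefore bounds $\|u(t)\|_{H^1_x}$ for $t\le T_1$ in terms of $A$ and $T_1$, for any $T_1$ we choose. The energy identity gives $\|u(t)\|_2\le A$ and $\int\|\nabla u\|_2^2\,dt\le A^2$. Pairing the equation with $-\Delta u$, we obtain
$$ \frac12\frac d{dt}\|\nabla u\|_2^2+\|\Delta u\|_2^2\lesssim\|u\|_3\|\nabla u\|_6\|\Delta u\|_2\lesssim(A\|\nabla u\|_2)^{1/2}\|\Delta u\|_2^2. $$
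Hence there is an absolute constant $c>0$ such that $\|\nabla u\|_2$ is non-increasing from the first time at which $A\|\nabla u\|_2\le c$. If $T>T_1:=A^4/c^2$, the dissipation bound shows that such a time occurs in $[0,T_1]$. Thus $\|u\|_{L^\infty_tH^1_x}$ is bounded in terms of $A$ alone, which is \cj{Q_\infty}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
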